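\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\by}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{questions}{Questions}
\newtheorem*{HB}{Hilbert--Burch Theorem}

\begin{document}

\title[Codimension two subvarieties in hypersurfaces]
{A short proof of a theorem on codimension two subvarieties in hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\bbP^n$, $n\geq 4$, be a smooth hypersurface of degree at
least $2$. Mohan Kumar, Rao and Ravindra proved that if the conormal
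sequence of an arithmetically Cohen-Macaulay (ACM) codimension two
subvariety $Y\subset X$ splits, then $Y$ is cut out on $X$ by a
codimension two subvariety of $\bbP^n$, and that every $X$ contains such
$Y$ with neither property. We give a short proof which needs no
thickening of $X$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns three questions about a curve $C$ on a general
hypersurface $X\subset\bbP^4$ of degree $d\geq 6$. Griffiths and Harris
\cite{GH} were led to the first two while looking for a Noether-Lefschetz
theorem in codimension two. The third, studied by Voisin \cite{Vo}, is an
infinitesimal form of the second.

\begin{questions}\mbox{}
\begin{enumerate}
\item\label{q1} Must $d$ divide $\deg C$?
\item\label{q2} Must $C$ be cut out on $X$ by a surface in $\bbP^4$?
\item\label{q3} If $C$ is smooth, must the surjection
$N_{C/\bbP^4}\to\Oh_C(d)$ have a section?
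\end{enumerate}
\end{questions}

Voisin answered Questions \ref{q2} and \ref{q3} in the negative. Mohan
Kumar, Rao and Ravindra \cite{MRR} explained her examples by a theorem
which holds on every smooth hypersurface $X=\{f=0\}$ in $\bbP^n$, $n\geq 4$.
An arithmetically Cohen-Macaulay (ACM) subvariety $Y\subset X$ of
codimension two has an associated ACM bundle $G$. They showed that if the
conormal sequence of $Y$ splits, then $G$ is a sum of line bundles and $Y$
extends to $\bbP^n$. Every other ACM bundle therefore produces
counterexamples, and such bundles exist whenever $\deg X\geq 2$ \cite{BGS}.

Their proof, which follows a method of \cite{EGPS}, has three stages. One
extends $Y$ to the thickening $X_2=\{f^2=0\}$, then extends $G$ to a
bundle on $X_2$, and finally shows that an ACM bundle which extends to
$X_2$ splits, by Horrocks' theorem and a computation of determinants. The
recent account by Ravindra and Raychaudhury \cite[\S 4]{RR}, where the
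result is stated as an equivalence, relies on the same three stages.

We replace all three by one observation (Lemma \ref{key}). If $I$ is the
homogeneous ideal of $Y$ in $\bbP^n$, a splitting makes the coordinate
ring of $Y$ a direct summand of $I/fI$, and $I/fI$ is resolved by
reducing a resolution of $I$ modulo $f$. This gives the main results of
\cite{MRR}, Corollaries 1 and 2 there, at full strength and in any
characteristic; see Theorem \ref{main} and Corollary \ref{examples}.

The device is an old one in commutative algebra. Splitting $I/fI$ goes
back to Nagata \cite[\S 27]{Na} for the maximal ideal of a local ring, and
to Vasconcelos \cite{Va} for ideals with free conormal module. It
underlies the weak liftings of Auslander, Ding and Solberg \cite{ADS}.
Closest to Lemma \ref{key} is Dao's result \cite[Lemma 4.1]{Dao} that a
cyclic module lifts weakly exactly when $f$ spans a free summand of
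$I/I^2$; see also \cite{BGP} for Avramov's related work on embedded
deformations. What we add is the remark that the ACM condition allows this
device to be applied directly to $Y$, with no lifting theory. The
remaining steps, lifting a Hilbert--Burch matrix (cf.\ \cite{BE}) and
constructing examples from syzygies, follow \cite{MRR} and are written out
for completeness.

\section{Main results}

We work over an algebraically closed field $k$, and subvarieties are
integral. Let $n\geq 4$, let $P=k[x_0,\dots,x_n]$, and let
$X\subset\bbP=\bbP^n$ be a smooth hypersurface with equation $f$ of degree
$d\geq 2$. Put $R=P/(f)$, and write
$\HH^i_*(\mathcal F)=\bigoplus_{\nu\in\bbZ}\HH^i(\mathcal F(\nu))$. The line
bundles on $X$ are the $\Oh_X(\nu)$, by the Grothendieck-Lefschetz theorem.
A bundle $G$ on $X$ is ACM if $\HH^i_*(G)=0$ for $0<i<n-1$. A closed
subscheme $Y\subset X$ of codimension $2$ is ACM if $\HH^i_*(I_{Y/X})=0$
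for $0<i\leq n-3$.

For such a $Y$, put $I=\HH^0_*(I_{Y/\bbP})$ and $A=P/I$. The sequence
$0\to\Oh_\bbP(-d)\to I_{Y/\bbP}\to I_{Y/X}\to 0$ gives
$\HH^i_*(I_{Y/\bbP})=0$ for $0<i\leq n-3$, that is,
$\depth A=\dim A=n-2$. The case $i=1$ and the Auslander-Buchsbaum formula
$\pd_PA=n+1-\depth A$ give, respectively,
\begin{equation}\label{acm}
\HH^0_*(\Oh_Y)=A \qquad\text{and}\qquad \pd_P I=2.
\end{equation}

Homogeneous generators of $I/(f)=\HH^0_*(I_{Y/X})$ define a surjection
$\bigoplus\Oh_X(-a_i)\to I_{Y/X}$. As in \cite{MRR}, its kernel $G$ is
called a bundle \emph{associated} to $Y$. Thus
\begin{equation}\label{syz}
0\to\HH^0_*(G)\to\bigoplus R(-a_i)\to R\to A\to 0
\end{equation}
is exact. To go from bundles to subvarieties one uses Kleiman's general
position argument \cite{Kl}, in the following form. It is needed only to
supply examples, and a proof is recalled in \S\ref{bertini}.

\begin{prop}[Kleiman]\label{kleiman}
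Let $G$ be an ACM bundle of rank $r$ on $X$, not a sum of line bundles. If
all $m_i\gg 0$, a general map $u:G\to\bigoplus_{i=1}^{r+1}\Oh_X(m_i)$ fits
into an exact sequence
\begin{equation}\label{res}
0\to G\by{u}\bigoplus_{i=1}^{r+1}\Oh_X(m_i)\to I_{Y/X}(m)\to 0,
\end{equation}
where $m\in\bbZ$ and $Y\subset X$ is a subvariety of codimension $2$,
smooth if $n\leq 6$.
\end{prop}

We also use the following textbook result \cite[Theorem 20.15]{Ei}.

\begin{HB}
Let $T$ be a Noetherian ring, $u:T^r\to T^{r+1}$ a matrix, and $J$ the
ideal of its $r\times r$ minors. If $u$ is injective with cokernel
isomorphic to an ideal $\mathfrak a$, then $\mathfrak a=aJ$ for some
$a\in T$. Conversely, if $J$ has grade at least $2$, the signed minors give
an exact sequence $0\to T^r\by{u}T^{r+1}\to J\to 0$.
\end{HB}

A \emph{splitting} of the conormal sequence
\begin{equation}\label{conormal}
0\to\Oh_Y(-d)\by{f} I_{Y/\bbP}/I_{Y/\bbP}^2\to I_{Y/X}/I_{Y/X}^2\to 0
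\end{equation}
is a left inverse of the map $f$. Equivalently, it is an $\Oh_\bbP$-linear
map $I_{Y/\bbP}\to\Oh_Y(-d)$ taking $f$ to $1$, since any such map kills
$I_{Y/\bbP}^2$. For smooth $Y$ this is dual to a section of
$N_{Y/\bbP}\to\Oh_Y(d)$.

\begin{lemma}\label{key}
Let $Y\subset X$ be an ACM subscheme of codimension $2$. If
\eqref{conormal} splits, then $\pd_RA\leq 2$.
\end{lemma}

\begin{proof}
Apply $\HH^0_*$ to the splitting. By \eqref{acm} we get a $P$-linear map
$\phi:I\to A(-d)$ with $\phi(f)=1$. It kills $fI$, and the composite
$$A(-d)\by{\ a\,\mapsto\, fa\ } I/fI\by{\ \phi\ }A(-d)$$
is the identity. So $A(-d)$ is a direct summand of the $R$-module $I/fI$.
As $f$ is a nonzerodivisor on $P$ and on $I$, we have $\Tor^P_i(I,R)=0$ for
$i>0$, so a $P$-free resolution of $I$ reduces modulo $f$ to an $R$-free
resolution of $I/fI$. Hence
$\pd_RA\leq\pd_R(I/fI)\leq\pd_PI=2$.
\end{proof}

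Below, intersections are scheme-theoretic, and a subscheme has \emph{pure}
codimension $2$ if all its associated points have codimension $2$.

\begin{thm}\label{main}
Let $Y\subset X$ be an ACM subscheme of codimension $2$, and $G$ a bundle
associated to $Y$. The following are equivalent:
\begin{itemize}
\item[(a)] the conormal sequence \eqref{conormal} splits;
\item[(b)] $G$ is a sum of line bundles;
\item[(c)] $Y=X\cap S$ for a subscheme $S\subset\bbP^n$ of pure
codimension $2$.
\end{itemize}
When these hold, $S$ can be taken to be ACM, and to be a subvariety if $Y$
is one.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma \ref{key} and \eqref{syz}, the finitely
generated graded $R$-module $\HH^0_*(G)$ is projective, hence free.

(b)$\Rightarrow$(c). Now \eqref{syz} presents $I/(f)$ as the cokernel of an
injective homogeneous $(r+1)\times r$ matrix $u$ over $R$. By
Hilbert--Burch, the maximal minors of $u$ generate $I/(f)$; the factor $a$
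is a unit because $I/(f)$ has height $2$. Lift $u$ to a homogeneous matrix
over $P$, let $J$ be its ideal of maximal minors, and put $B=P/J$. Then
$B/fB=A$, so $\dim B\leq n-1$ and $J$ has grade at least $2$. By the
converse part of Hilbert--Burch, $\pd_PB\leq 2$. Thus $B$ is
Cohen-Macaulay of dimension $n-1$, and $S=\Proj B$ is ACM of pure
codimension $2$, with $X\cap S=Y$.

Since $\dim B/fB<\dim B$, the form $f$ is a nonzerodivisor on $B$. Every
nonzero element of $B$ can be written $f^jb$ with $b\notin fB$. Hence $B$
is a domain if $B/fB=A$ is.

(c)$\Rightarrow$(a). No associated point of $S$ lies on $X$, because
$\dim X\cap S=n-3$. So $f:\Oh_S(-d)\to I_{Y/S}$ is an isomorphism, and
$I_{Y/\bbP}\to I_{Y/S}\cong\Oh_S(-d)\to\Oh_Y(-d)$ takes $f$ to $1$.
\end{proof}

\begin{cor}\label{examples}
Let $G$ be an ACM bundle on $X$, not a sum of line bundles. Then any
subscheme $Y\subset X$ of codimension $2$ with a resolution \eqref{res} is
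ACM and satisfies neither {\rm(a)} nor {\rm(c)}. Every $X$ carries such a
bundle, and so contains ACM subvarieties of codimension $2$ satisfying
neither {\rm(a)} nor {\rm(c)}.
\end{cor}

\begin{proof}
For $0<i\leq n-3$, sequence \eqref{res} embeds $\HH^i_*(I_{Y/X}(m))$ in
$\HH^{i+1}_*(G)=0$, so $Y$ is ACM. Since $\HH^1_*(G)=0$, the sequence stays
exact under $\HH^0_*$. Thus $G(-m)$ is associated to $Y$, and Theorem
\ref{main} applies.

To find a $G$, truncate the minimal graded $R$-free resolution of $k$:
$$0\to M\to F_{n-1}\to\cdots\to F_0\to k\to 0.$$
If $M$ were free, Hilbert series would give
$1=q(t)(1-t^d)/(1-t)^{n+1}$ with $q\in\bbZ[t]$, which fails at
$t=e^{2\pi i/d}\neq 1$. The sheaf $G=\widetilde M$ is locally free because
$\widetilde k=0$. As $\depth R=n$, the depth lemma gives $\depth M=n$. So
$G$ is ACM and $\HH^0_*(G)=M$; in particular $G$ is not a sum of line
bundles. Proposition \ref{kleiman} now provides the subvarieties.
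\end{proof}

\section{Remarks}

\subsection{}
We have not used the fact \cite[Proposition 2]{MRR} that an ACM bundle $E$
on $X$ which extends to a bundle $\mathcal E$ on $X_2$ is a sum of line
bundles. It too follows from a retraction, by the argument of
\cite[Proposition 3.2]{ADS}. The module $M=\HH^0_*(E)$ has depth $n$, so it
has a graded $P$-free resolution $0\to F_1\to F_0\to M\to 0$. As
$\HH^1_*(E)=0$, the sequence
$$0\to M(-d)\to\HH^0_*(\mathcal E)\to M\to 0,$$
whose first map is induced by $f$, is exact. A lift
$F_0\to\HH^0_*(\mathcal E)$ of $F_0\to M$ restricts to a map $F_1\to M(-d)$
which, for $v\in F_0$, takes $fv$ to the class of $v$. Hence
$M(-d)\cong fF_0/fF_1$ is a direct summand of the free $R$-module
$F_1/fF_1$, and so is free.

\subsection{}\label{bertini}
Here is the standard dimension count behind Proposition \ref{kleiman}. It
works in every characteristic.

\begin{proof}[Proof of Proposition \ref{kleiman}]
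Let $\mathcal H=\bigoplus G^\vee(m_i)$ and $V=\HH^0(\mathcal H)$, with the
$m_i$ so large that $\mathcal H(-1)$ is globally generated. Then
$V\to\mathcal H/\mathfrak m_x^2\mathcal H$ is onto for each closed point
$x\in X$. Among $(r+1)\times r$ matrices, those of rank $r-1$ form a smooth
locally closed subvariety $D$ of codimension $2$, and those of lower rank a
closed subset of codimension at least $6$. The $2\times(n-1)$ matrices of
rank less than $2$ have codimension $n-2$. So, for fixed $x$, the $u\in V$
which meet $D$ non-transversally at $x$ have codimension
$2+(n-2)>\dim X$. A general $u$ is therefore transverse to $D$ everywhere,
and has rank less than $r-1$ only on a closed set of codimension at least
$6$ in $X$, which is empty if $n\leq 6$. Off this set, the scheme $Y$
defined by the maximal minors of $u$ is smooth of codimension $2$.

The converse part of Hilbert--Burch now gives \eqref{res}, with
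$\Oh_X(m)=\det G^\vee\otimes\Oh_X(\sum m_i)$. If $Y$ were empty,
\eqref{res} would split because $\HH^1_*(G)=0$, and $\HH^0_*(G)$ would be
free, contrary to hypothesis. By \eqref{res}, $Y$ is locally
Cohen-Macaulay of pure codimension $2$. Being smooth in codimension one,
it is normal. It is connected since
$\HH^1(I_{Y/X})\subset\HH^2(G(-m))=0$. Hence it is integral.
\end{proof}

\subsection{}
We end with a comment on Question \ref{q1}. The inequality
$\pd_RA\leq\pd_PI$ in Lemma \ref{key} uses only the splitting and the
equality $\HH^0_*(\Oh_Y)=A$. So let $Y$ be a closed subscheme of any
codimension in any hypersurface of degree $d$, with
$\HH^1_*(I_{Y/\bbP})=0$ and split conormal sequence. Then $A$ has a finite
$R$-free resolution, and its Hilbert series is
$q(t)(1+t+\cdots+t^{d-1})/(1-t)^n$ for some $q\in\bbZ[t]$. Cancelling
powers of $1-t$ and evaluating the numerator at $t=1$ shows that $d$
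divides $\deg Y$.

\begin{thebibliography}{EGPS}

\bibitem[ADS]{ADS} M.~Auslander, S.~Ding and \O.~Solberg,
\emph{Liftings and weak liftings of modules},
J. Algebra \textbf{156} (1993), 273--317.

\bibitem[BGP]{BGP} B.~Briggs, E.~Grifo and J.~Pollitz,
\emph{The embedded deformation problem for monomial ideals},
arXiv:2506.10827.

\bibitem[BE]{BE} D.~A.~Buchsbaum and D.~Eisenbud,
\emph{Lifting modules and a theorem on finite free resolutions},
Ring Theory (Park City, 1971), Academic Press, 1972, 63--74.

\bibitem[BGS]{BGS} R.-O.~Buchweitz, G.-M.~Greuel and F.-O.~Schreyer,
\emph{Cohen-Macaulay modules on hypersurface singularities II},
Invent. Math. \textbf{88} (1987), 165--182.

\bibitem[Da]{Dao} H.~Dao,
\emph{On liftable and weakly liftable modules},
J. Algebra \textbf{318} (2007), 723--736.
Numbering as in arXiv:math/0701884.

\bibitem[Ei]{Ei} D.~Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry},
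Graduate Texts in Math. 150, Springer, 1995.

\bibitem[EGPS]{EGPS} G.~Ellingsrud, L.~Gruson, C.~Peskine and
S.~A.~Str{\o}mme,
\emph{On the normal bundle of curves on smooth projective surfaces},
Invent. Math. \textbf{80} (1985), 181--184.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris,
\emph{On the Noether-Lefschetz theorem and some remarks on codimension-two
cycles}, Math. Ann. \textbf{271} (1985), 31--51.

\bibitem[Kl]{Kl} S.~L.~Kleiman,
\emph{Geometry on Grassmannians and applications to splitting bundles and
smoothing cycles}, Publ. Math. IH\'ES \textbf{36} (1969), 281--297.

\bibitem[MRR]{MRR} N.~Mohan Kumar, A.~P.~Rao and G.~V.~Ravindra,
\emph{On codimension two subvarieties in hypersurfaces},
Motives and Algebraic Cycles, Fields Inst. Commun. 56, Amer. Math. Soc.,
2009, 167--174. Numbering as in arXiv:1005.3990.

\bibitem[Na]{Na} M.~Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem[RR]{RR} G.~V.~Ravindra and D.~Raychaudhury,
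\emph{Extendable codimension two subvarieties in a general hypersurface},
arXiv:2510.08108.

\bibitem[Va]{Va} W.~V.~Vasconcelos,
\emph{Ideals generated by $R$-sequences},
J. Algebra \textbf{6} (1967), 309--316.

\bibitem[Vo]{Vo} C.~Voisin,
\emph{Sur une conjecture de Griffiths et Harris},
Algebraic Curves and Projective Geometry (Trento, 1988),
Lecture Notes in Math. 1389, Springer, 1989, 270--275.

\end{thebibliography}

\end{document}
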